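# The best constant in Soulé's bound for successive minima

Claude

*Autonomous unpublished manuscript*

Let $X$ be an arithmetic surface over the ring of integers of a number field $K$, with generic fiber of genus $g\ge1$, and let $\bar L$ be a semi-positive hermitian line bundle of degree $m>0$ on $X$. With its $L^2$-metric, $H^1(X,L^{-1})$ is a lattice of rank $m+g-1$. Write $\lambda_k$ for its $k$-th logarithmic minimum and $\mu_k$ for the least height of a sublattice of rank $k$. Let $e\le h\le e'$ be the absolute minimum, the normalized height and the essential minimum of $\bar L$.

Soulé bounded $\lambda_1$ from below in [S1]. In [S2], Th. 4, for $X$ semi-stable, an admissible metric and $1<k<m/2$, he showed that $\lambda_k$ is at least $e+\frac{2k}{m}(h-e)$, up to an error which involves the degree of a secant variety. He deduced a bound for $\mu_k$ with a further error, which involves the discriminant of $K$. Later he treated $k\ge m/2+g$, with errors that again grow with $m$ ([S3], [S4]).

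Here we determine the best constant in Soulé's inequality. For $1\le k\le m/2$ and $m\neq3$ we prove
$$\lambda_k\ \ge\ e+\tau(h-e)+\tfrac12\big[(1-\tau)^2\log(1-\tau)+\tau(2-\tau)\log(2-\tau)-\tau\big],\qquad \tau=2k/m .$$
The last term lies between $-k/m$ and $0$. It is optimal for every pair $(k,m)$ and every curve, if finite extensions of $K$ are allowed. The exception $m=3$ is genuine. For $m/2\le k<m$ we remove the shift by $g$ from the theorem of [S4], extend that theorem to $\mathbb Q$-divisors, and again obtain the best constant. It follows that $\lambda_k$ is bounded below, up to explicit constants, by the broken line through $(0,e)$, $(m/2,h)$ and $(m,e')$. Finally we extend Soulé's bound for $\mu_k$ to all $k\le m-1$, with error $k/2$, and we bound $\mu_k$ for larger $k$ as well. Neither semi-stability of $X$ nor admissibility is needed.

Our optimality statements have the following limits. The exact constants are approached by semi-positive metrics; for admissible metrics we only show that the main terms are optimal. The constant in the bound involving $e'$ is determined only to within $1/2$, and we do not claim that the constants for $\mu_k$, or for $\lambda_k$ with $k\ge m$, are optimal.

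The framework is Soulé's. It combines the Bogomolov inequality of Miyaoka and Moriwaki, the Hodge index theorem, and an argument of Voisin on secant varieties. The main new ingredient is a sharp inequality on Riemann surfaces. We prove it with auxiliary functions solving a differential equation, in the spirit of the proofs of Suita's conjecture by Błocki [Bl] and Guan–Zhou [GZ]. We also use extensions of higher rank, and coverings as in the Kawamata–Viehweg vanishing theorem.

Section 1 contains the geometry and Section 2 the analytic inequality (Th. 1). In Section 3 we bound the norm of a single class (Th. 2), prove the main theorem (Th. 3), and apply it to powers of the dualizing sheaf. Section 4 proves optimality (Th. 4).

## 1. Secant varieties

**1.1.** Let $C$ be a smooth connected projective complex curve of genus $g\ge1$, with canonical bundle $\omega$, and let $L$ be a line bundle of degree $m>0$. For an effective divisor $D$ put
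$$\langle D\rangle=\ker\big(H^1(C,L^{-1})\to H^1(C,L^{-1}(D))\big).$$
If $\deg D<m$, this space is isomorphic to $H^0(D,L^{-1}(D)|_D)$ and has dimension $\deg D$. Hence $\langle D\rangle\cap\langle D'\rangle=\langle\inf(D,D')\rangle$ when $\deg(D+D')<m$. For $d<m$, the union $\Sigma_d$ of the $\langle D\rangle$ with $\deg D=d$ is Zariski closed. It is the cone over a secant variety.

A class $\xi\in H^1(C,L^{-1})$ defines an extension $0\to\mathcal O\to E_\xi\to L\to0$, and $\xi\in\langle D\rangle$ if and only if $L(-D)\to L$ lifts to $E_\xi$. For $\xi\ne0$, let $d(\xi)$ be the least integer $d<m/2$ with $\xi\in\Sigma_d$, and put $d(\xi)=m/2$ if there is none. A subbundle of $E_\xi$ of positive degree maps non-trivially to $L$. So $E_\xi$ is semi-stable exactly when $d(\xi)=m/2$. Otherwise its maximal destabilizing subbundle is of the form $L(-D)$, with $\deg D=d(\xi)$.

**Proposition 1.** *If $2d<m$, a vector space $F\subset\Sigma_d$ has dimension at most $d$.*

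Voisin [V] proves a finer statement for $m\ge2d+3$. The argument below is hers. We repeat it because we also need $m=2d+1$ and $m=2d+2$.

**1.2. Proof of Proposition 1.** We use induction on $d$, for all $L$ at once, the case $d=0$ being clear. Put $k=\dim F$. We may assume $F\not\subset\Sigma_{d-1}$. A general $\xi\in F$ then lies in $\langle D_\xi\rangle$ for a unique $D_\xi$ of degree $d$, and $\xi\mapsto D_\xi$ is a rational map. Since $F$ is rational, $N=\mathcal O(D_\xi)$ does not depend on $\xi$.

Suppose that all the $D_\xi$ contain a point $P$. The image of $F$ in $H^1(C,L^{-1}(P))$ has dimension at least $k-1$ and lies in the cone $\Sigma_{d-1}$ attached to $L(-P)$. We conclude by induction.

Otherwise, two general divisors $D_\xi$ are disjoint, and the corresponding spaces $F\cap\langle D_\xi\rangle$ meet only in $0$. Their common dimension $k-w$ is thus at most $k/2$, that is, $k\le2w$.

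Near a general point of $F$, choose $s=s_\xi\in H^0(C,N)$ with divisor $D_\xi$, holomorphic in $\xi$. Then $s\xi=0$, and $sF\subset H^1(C,NL^{-1})$ has dimension $w$. If $s'$ is the derivative of $s$ in a direction $\xi'\in F$, we have $s'\xi+s\xi'=0$. Let $W$ be the span of $s$ and of all the $s'$. Then $W\xi=sF$, so $\dim W\ge w+1$.

Multiplying the same relation by $s$ gives $s^2F=0$, and differentiating this gives $ss'F=0$. By Serre duality, $sF$ is therefore orthogonal to
$$W\cdot H^0(C,\omega LN^{-2})\subset H^0(C,\omega LN^{-1}).$$
The two spaces of sections have dimensions $n=m-2d+g-1\ge1$ and $n+d$. Counting orders of vanishing at a point shows that the product has dimension at least $w+n$. Hence $w+(w+n)\le n+d$, and $k\le2w\le d$. q.e.d.

**1.3.** We shall need a version with rational coefficients.

**Proposition 2.** *Let $Z$ be an effective $\mathbb Q$-divisor of degree $\delta<m$, let $x\le(m+\delta)/2$, and let $F\subset H^1(C,L^{-1})$ have dimension at least $x$. For $\xi$ in a dense Zariski open subset of $F$, the relation $\xi\in\langle D\rangle$ implies $\deg\sup(D,Z)\ge x$.*

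**Proof.** Suppose $\deg\sup(D,Z)<x$. Write $D=B+D'$, with $B$ supported on $Z$ and $D'$ disjoint from $Z$. Put $b=\deg B$ and $d=\deg D'$, so that $\deg\sup(B,Z)+d<x$. There are finitely many such pairs $(B,d)$. Since $2\deg\sup(B,Z)\ge b+\delta$, each satisfies $2d<m-b$.

The space $\langle D\rangle$ lies in the inverse image of the cone $\Sigma_d$ attached to $L(-B)$. By Proposition 1, this closed set contains no vector space of dimension greater than $b+d$. As $b+d<x$, it does not contain $F$. q.e.d.

**1.4.** A subspace $F\subset H^1(C,L^{-1})$ of dimension $k$ defines an extension
$$0\to F^*\otimes\mathcal O\to E_F\to L\to0 .$$

**Proposition 3.** *Suppose that $E_F$ is not semi-stable. For every non-zero step $E'$ of its Harder–Narasimhan filtration, the map $F^*\otimes\mathcal O\to E_F/E'$ is generically onto, and all the slopes of the filtration are at least $1$. In particular, $E_F$ is semi-stable whenever $k\ge m-1$.*

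**Proof.** Since $E'$ has positive degree, it is not contained in $F^*\otimes\mathcal O$. This gives the first assertion.

Let $Q$ be the last quotient of the filtration and $\rho$ its rank. Choose a generic isomorphism $\mathcal O^\rho\to Q$. Its dual $Q^*\subset\mathcal O^\rho$ has colength $\deg Q$. The boundary map of the dual extension is, up to sign, the inclusion of $F$, so $H^0(C,E_F^*)=0$. Hence $H^0(C,Q^*)=0$ and $\rho\le\deg Q$.

Finally, the $k+1$ slopes, counted with multiplicity, have sum $m$ and are not all equal. So $m>k+1$. q.e.d.

## 2. An inequality on Riemann surfaces

**2.1.** For $0\le\tau\le1$ put
$$c(\tau)=\tfrac12\big[(1-\tau)^2\log(1-\tau)+\tau(2-\tau)\log(2-\tau)-\tau\big].$$
Then $c(0)=0$ and $c(1)=-1/2$. The derivative $c'(\tau)=(1-\tau)\log\frac{2-\tau}{1-\tau}-1$ decreases from $\log2-1$ to $-1$. Therefore
$$-1\le c'(\tau)\le\log2-1,\qquad -\tau/2\le c(\tau)\le-(1-\log2)\,\tau. \tag{1}$$

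For a $(1,0)$-form $p$ on $C$ we write $|p|^2=|\bar p|^2=\frac{i}{2\pi}\,p\wedge\bar p$. We use the same notation for forms with values in a hermitian bundle.

Give $L$ a smooth metric with Chern form $\nu\ge0$. Let $D=\sum n_PP$ be an effective divisor of degree $d$, with $0<\tau=2d/m<1$, and let $1_D$ be the canonical section of $\mathcal O(D)$. Give $\mathcal O(D)$ the metric with Chern form $\tau\nu/2$ for which $G=-\log|1_D|^2$ satisfies $\int_CG\nu=0$.

**Theorem 1.** *Let $u$ be a smooth section of $L^{-1}(D)$ which vanishes at no point of $D$, and put $f=u/1_D$. Assume that $\bar\partial f$ extends smoothly to $C$. Then*
$$\frac12\log\int_C|\bar\partial f|^2\ \ge\ \frac1d\sum_Pn_P\log|u(P)|+\frac12\log d+c(\tau).$$

**2.2.** We first define two auxiliary functions of $w\ge0$. Put $w_0=\tau^2/(1-\tau)$. Let $\chi(w)=\tau$ for $w\le w_0$. For $w\ge w_0$, define $\chi(w)\in[\tau,1)$ by $w=\chi^2/(1-\chi)$. Let $\Phi$ and $\Psi$ vanish at $0$ and satisfy
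$$\Phi'=\frac{\chi}{w+\chi^2},\qquad\Psi'=\frac{\chi^2}{w+\chi^2}.$$
These functions are $C^1$, smooth near $0$, and $O(\log w)$ at infinity. Clearly
$$\Psi'-w\,\Phi'^2=\Psi'^2,\qquad\Psi\ge\tau\Phi. \tag{2}$$
We claim that
$$\lim_{w\to\infty}\,(2\Phi-\Psi-\log w)=1+2c(\tau). \tag{3}$$
Indeed, $2\Phi-\Psi=\tau(2-\tau)\log(1+w/\tau^2)$ for $w\le w_0$. For $w\ge w_0$ we have $w(2\Phi'-\Psi')=\chi$, so that
$$d(2\Phi-\Psi-\log w)=(\chi-1)\frac{dw}w=-\frac{2-\chi}{\chi}\,d\chi .$$
The limit is therefore
$$\tau(2-\tau)\log\frac{2-\tau}{1-\tau}-\log\frac{\tau^2}{1-\tau}+2\log\tau+1-\tau,$$
which equals $1+2c(\tau)$.

**2.3. Proof of Theorem 1.** It is enough to prove
$$\int_C|\bar\partial f|^2\ \ge\ \sum_Pn_P\log|u(P)|^2+d\,(1+2c(\tau)). \tag{4}$$
Applied to the multiples of $u$, this shows that $\bar\partial f\neq0$. The multiple for which the left side equals $d$ then gives the theorem.

On $C-D$ put $w=|f|^2$, and write $\Phi,\Psi$ for $\Phi(w),\Psi(w)$. Let $\nabla$ be the Chern connection of $L^{-1}$. Where $f\ne0$, write $\nabla f=\theta f$ and $\theta=p+\bar q$, with $p,q$ of type $(1,0)$. Then
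$$|\bar\partial f|^2=w|q|^2,\qquad dw=w(\theta+\bar\theta),\qquad\partial w=w(p+q),\qquad\tfrac i{2\pi}d\theta=-\nu .$$
Consequently
$$\tfrac i{2\pi}d(\Psi\theta)=w\Psi'(|q|^2-|p|^2)-\Psi\nu .$$
The first relation in (2) now gives the identity
$$|\bar\partial f|^2-|\partial\Phi|^2-\tfrac i{2\pi}d(\Psi\theta)-\Psi\nu=w\,|q-\Psi'(p+q)|^2\ \ge0 .$$
The form $\Psi\theta=(\Psi/w)\langle\nabla f,f\rangle$ is $C^1$ on all of $C-D$. So the left side is continuous there, and it vanishes on the interior of the zero set of $f$. It is thus non-negative on all of $C-D$.

Next, $\frac i{2\pi}\partial\bar\partial G=\tau\nu/2$ on $C-D$, and $|\partial(\Phi-G)|^2\ge0$. Hence
$$|\partial\Phi|^2\ \ge\ \operatorname{Re}\tfrac i{2\pi}\,\partial(2\Phi-G)\wedge\bar\partial G=\operatorname{Re}\tfrac i{2\pi}\,d\big((2\Phi-G)\bar\partial G\big)-\tfrac\tau2(2\Phi-G)\nu .$$
We add the two inequalities and use $(\Psi-\tau\Phi)\nu\ge0$. This gives
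$$|\bar\partial f|^2\ \ge\ \operatorname{Re}\tfrac i{2\pi}\,d\big(\Psi\theta+(2\Phi-G)\bar\partial G\big)+\tfrac\tau2\,G\nu .$$

Integrate over the complement of coordinate discs $|z|<\varepsilon$ centered at the points of $D$. The integral of $G\nu$ tends to $0$. Near $P$, the forms $\theta+n_P\,dz/z$ and $\bar\partial G+n_P\,d\bar z/\bar z$ are smooth. By Stokes' formula, $P$ contributes $n_P$ times the mean of $2\Phi-\Psi-G$ on the circle $|z|=\varepsilon$, up to $O(\varepsilon\log\varepsilon)$. Since $\log w=\log|u|^2+G$, it follows from (3) that this mean tends to $\log|u(P)|^2+1+2c(\tau)$. This proves (4). q.e.d.

## 3. Successive minima on arithmetic surfaces

**3.1.** Let $r=[K:\mathbb Q]$ and $S=\operatorname{Spec}\mathcal O_K$. Let $X$ be a normal, projective and flat curve over $S$, whose generic fiber $C$ is geometrically connected of genus $g\ge1$. All metrics are smooth and invariant under complex conjugation. We divide arithmetic intersection numbers $\bar N\cdot\bar N'$ by $r$. The height of a point $P\in C(K')$ with respect to $\bar N$ is $\widehat{\deg}(P^*\bar N)/[K':\mathbb Q]$. For a hermitian $\mathbb Q$-line bundle of positive degree on $C$ we put
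$$h(\bar N)=\bar N^2/(2\deg N).$$

A hermitian line bundle is *semi-positive* if its Chern form is non-negative and its degree on every component of a closed fiber is non-negative. It is *nef* if, in addition, all points have non-negative height.

Fix a semi-positive $\bar L$ of degree $m>0$, and put $h=h(\bar L)$. Let $e$ be the infimum of the heights of the points of $C(\bar K)$. Let $e'$ be the essential minimum, that is, the supremum over finite sets $T$ of the infimum of the heights on $C(\bar K)-T$.

Let $\Lambda$ be $H^1(X,L^{-1})$ modulo torsion. For $\sigma:K\to\mathbb C$, the square $\|\xi\|_\sigma^2$ is the minimum of $\int|\beta|^2$ over the Dolbeault representatives $\beta$ of $\xi$. It is attained by the harmonic one. This is Soulé's normalization (see [S4], §3.1). For a submodule $F\subset\Lambda$ and a non-zero $\xi\in\Lambda$ put
$$\operatorname{ht}(F)=-\frac1r\,\widehat{\deg}\,\bar F,\qquad\operatorname{ht}(\xi)=\operatorname{ht}(\mathcal O_K\xi)=\frac1r\sum_\sigma\log\|\xi\|_\sigma .$$
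Let $\lambda_k$ be the infimum of $\max_{i,\sigma}\log\|\xi_i\|_\sigma$ over all $K$-linearly independent $\xi_1,\dots,\xi_k\in\Lambda$. Let $\mu_k$ be the infimum of $\operatorname{ht}(F)$ over the submodules of rank $k$. This is the number $\mu_k(\bar L)$ of [S2], divided by $r$.

If $K'/K$ is finite and $X'$ is a regular projective model of $C_{K'}$ mapping to $X$, then $\Lambda\otimes\mathcal O_{K'}$ embeds isometrically in the lattice attached to $X'$. The numbers $e,h,e'$ and the heights $\operatorname{ht}$ are unchanged. In this section we may therefore assume that $X$ is regular, and enlarge $K$ when needed.

**3.2.** We use the following known results.

a) The Hodge index theorem ([F], [H]) says that $\bar N^2\le0$ when $N$ has degree zero. Applied to $m\bar N-n\bar L$, where $n=\deg N$, it gives
$$\bar N^2\le\frac{2n}m\,\bar N\cdot\bar L-\frac{2n^2}m\,h. \tag{5}$$

b) If $s$ is a non-zero section of $N$, then
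$$r\,\bar N\cdot\bar N'=\widehat{\deg}(\bar N'|\operatorname{div}s)-\sum_\sigma\int\log|s|\;c_1(\bar N'). \tag{6}$$
Thus $\bar N\cdot\bar N'\ge0$ if $|s|\le1$ and $\bar N'$ is nef. The product of two nef bundles is also non-negative ([Z]; [M3], Prop. 2.3), and $e\le h\le e'$ ([Z]).

c) For a hermitian vector bundle put $\gamma(\bar E)=\frac1r\,\widehat{\deg}\,(\hat c_1(\bar E)^2-2\hat c_2(\bar E))$. If $E$ is semi-stable on $C_{\bar K}$, then $\gamma(\bar E)\le(\det\bar E)^2/\operatorname{rk}E$. This is Moriwaki's theorem [M1], due to Miyaoka in rank two (see [S1]).

d) Let $0\to E'\to E\to E''\to0$ be exact, with $E'$ and $E$ locally free and $E''$ torsion free. Let $M$ be the bidual of $E''$. Give $E'$ and $M$ the metrics induced by $\bar E$, and let $\beta_\sigma$ be the second fundamental form. Then
$$\gamma(\bar E)\le\gamma(\bar E')+\gamma(\bar M)-\frac1r\sum_\sigma\int|\beta_\sigma|^2,$$
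with equality if $E''$ is locally free ([S1], [M2]).

e) For every $y<e'$ there are $n\ge1$ and a non-zero $s\in H^0(X,L^n)$ with $|s|\le\exp(-ny)$ on $X(\mathbb C)$ (Ballaÿ [Ba], Th. 1.2).

**3.3.** Let $F\subset\Lambda$ have rank $k$. Since $F$ is projective, it lifts to $H^1(X,L^{-1})$ and defines an extension on $X$
$$0\to F^*\otimes\mathcal O_X\to E\to L\to0 .$$
Multiply the squared norms on $F^*$ by $t>0$. At each $\sigma$, split the extension smoothly so that the off-diagonal term $\beta_\sigma$ of $\bar\partial_E$ is harmonic, and give $E$ the orthogonal sum metric. In an orthonormal basis of $F_\sigma$, the form $\beta_\sigma$ has $k$ components of norm one. So $\int|\beta_\sigma|^2=tk$, and d) gives
$$\gamma(\bar E)=2mh-tk,\qquad(\det\bar E)^2=2mh+2m\Big(\operatorname{ht}(F)-\frac k2\log t\Big). \tag{7}$$
Taking $t=m/(k+1)$ and applying c), we obtain the following statement. It does not use the semi-positivity of $\bar L$.

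**Proposition 4.** *If $E$ is semi-stable on $C_{\bar K}$, then*
$$\operatorname{ht}(F)\ge k\Big(h+\frac12\log\frac m{k+1}-\frac12\Big).$$

**3.4.** We now bound the height of one class. Put
$$B(\tau)=e+\tau(h-e)+c(\tau).$$

**Theorem 2.** *Let $\xi\in\Lambda$ be non-zero and $d=d(\xi)$. Then $\operatorname{ht}(\xi)\ge B(2d/m)+\frac12\log d$.*

**Proof.** For $d=m/2$ this is Proposition 4 with $k=1$. Suppose $\tau=2d/m<1$, and let $E$ be an extension on $X$ with class $\xi$.

The maximal destabilizing subbundle of $E$ on $C$ is defined over $K$. Its saturation $M$ in $E$ is invertible, since $X$ is regular. The map $M\to L$ identifies $M$ with $L(-D)$, where $D$ is an effective divisor on $X$ of degree $d$ on $C$. Over $D$, the map $M\to E$ takes its values in $\mathcal O_D$, so it defines a section $\eta$ of $L^{-1}(D)|_D$. As $M$ is saturated, $M\to E$ vanishes only at finitely many closed points. Hence $\eta$ is non-zero on each component of $D$, horizontal or vertical.

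Let $\bar D$ be $\mathcal O(D)$ with the metrics of §2.1. By their normalization, the integrals in (6) vanish for $s=1_D$ and $\bar N'=\bar L$ or $\bar D$. Therefore
$$\bar D\cdot\bar L\ge de,\qquad\bar D\cdot(\bar D-\bar L)\ge-\frac1r\sum_\sigma\sum_{P\in D_\sigma}n_P\log|\eta(P)| .$$
By (5), $\bar D^2\le\tau\,\bar D\cdot\bar L-\tau dh$. It follows that
$$\frac1r\sum_\sigma\sum_Pn_P\log|\eta(P)|\ \ge\ (1-\tau)\,\bar D\cdot\bar L+\tau dh\ \ge\ d\,\big(e+\tau(h-e)\big).$$

In the harmonic splitting $E_\sigma=\mathcal O\oplus L$, write the map $M\to E$ as $(u,1_D)$. Then $u(P)=\eta(P)$ on $D_\sigma$. Holomorphy means that $\bar\partial(u/1_D)=-\beta_\sigma$, where $\beta_\sigma$ is the harmonic form representing $\xi$. We apply Theorem 1 at each $\sigma$ and take the mean. q.e.d.

**3.5.** To pass from $k$ short vectors to a general one, we average over roots of unity. This is a familiar device in the geometry of numbers over $\bar{\mathbb Q}$ (compare [GR]).

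**Proposition 5.** *Let $\xi_1,\dots,\xi_k\in\Lambda$ be independent, with $\log\|\xi_i\|_\sigma\le\lambda$ for all $i,\sigma$. Let $U$ be a dense Zariski open subset of their span over $\bar K$, and let $\varepsilon>0$. There are a finite extension $K'$ and $\xi\in U\cap(\Lambda\otimes\mathcal O_{K'})$ with*
$$\operatorname{ht}(\xi)\le\lambda+\tfrac12\log k+\varepsilon .$$

**Proof.** The complement of $U$ lies in the zero set of a non-zero polynomial over $K$. Choose distinct large primes $p_i$, unramified in $K$, and roots of unity $\zeta_i$ of order $p_i$. The field $K'=K(\zeta_1,\dots,\zeta_k)$ has degree $\prod(p_i-1)$ over $K$. So the polynomial does not vanish at $(\zeta_i)$, and $\xi=\sum\zeta_i\xi_i$ lies in $U$.

The mean of $\|\xi\|^2$ over the embeddings of $K'$ above $\sigma$ is
$$\sum_i\|\xi_i\|_\sigma^2+\sum_{i\ne j}\frac{\langle\xi_i,\xi_j\rangle_\sigma}{(p_i-1)(p_j-1)} .$$
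We conclude by concavity of the logarithm. q.e.d.

**3.6.** We can now state the main result.

**Theorem 3.** *Let $1\le k\le m+g-1$.*

i) *If $k\le m/2$ and $m\ne3$, then*
$$\lambda_k\ \ge\ e+\frac{2k}m(h-e)+c(2k/m). \tag{8}$$
*For $m=3$ the same holds with $c(2/3)=-0.2665\ldots$ replaced by $\frac12\log\frac32-\frac12=-0.2972\ldots$*

ii) *Let $\bar A$ be a hermitian line bundle on $X$ having a non-zero section of norm at most $1$ everywhere. Let $n\ge1$, and assume that $\delta=\deg(A)/n<m$. If $k\ge(m+\delta)/2$, then*
$$\lambda_k\ \ge\ h(\bar L-\bar A/n)+\frac12\log\frac{m-\delta}{2k}-\frac12. \tag{9}$$
*In particular,*
$$\lambda_k\ \ge\ h+\Big(\frac{2k}m-1\Big)(e'-h)+\frac12\log\frac{m-k}k-\frac12\qquad(m/2\le k<m), \tag{10}$$
$$\lambda_k\ \ge\ e'-\frac12\log\big(2+4(e'-h)\big)-1\qquad(k\ge m). \tag{11}$$

iii) *We have*
$$\mu_k\ \ge\ ke+\frac{k(k+1)}m(h-e)-\frac k2\qquad(k\le m-1), \tag{12}$$
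$$\mu_k\ \ge\ k\Big(h+\frac12\log\frac m{k+1}-\frac12\Big)\qquad(k\ge m-1). \tag{13}$$

*Remark.* The main terms of (8) and (12) are those of [S2], (13) and (14). In place of $c(2k/m)$, formula (13) of [S2] has $-1-m^{-2}\log((m+g)\deg\Sigma_{k-1})$. The proof given there yields this logarithm without the factor $m^{-2}$. Our bound is stronger than either version. Theorem 2 of [S4] has the main term of (9) for $n=1$. It requires $k\ge(m+\delta)/2+g$, and its constant is less than $-1-\log k$.

**3.7. Proof of Theorem 3 i).** Put $\tau=2k/m$. Let $\xi_1,\dots,\xi_k\in\Lambda$ be independent, with $\log\|\xi_i\|_\sigma\le\lambda$. We must show that $\lambda\ge B(\tau)$.

If $m\le3$, then $k=1$ and $d(\xi_1)$ is $1$ or $m/2$. Theorem 2 and $h\ge e$ give the result. So assume $m\ge4$.

By Proposition 2 with $Z=0$ and Proposition 5, there is a combination $\xi$ of the $\xi_i$ with $d=d(\xi)\ge k$ and $\operatorname{ht}(\xi)\le\lambda+\frac12\log k+\varepsilon$. Theorem 2 gives
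$$\lambda+\varepsilon\ \ge\ B(2d/m)+\tfrac12\log(d/k).$$
If $d=k$, the right side is $B(\tau)$. If $h-e\ge1/2$, it is at least $B(\tau)$, because (1) shows that $B(t)+\frac12\log t$ is non-decreasing on $(0,1]$.

There remains the case $d>k$ and $h-e<1/2$. The $\xi_i$ cannot all lie in $\Sigma_1$, for then $\xi$ would lie in $\Sigma_k$. So $d_1=d(\xi_i)\ge2$ for some $i$. Put $\tau_1=2d_1/m$. Theorem 2, applied to $\xi_i$, gives $\lambda\ge B(\tau_1)+\frac12\log d_1$. It is enough to check that
$$B(\tau)-B(\tau_1)\le\tfrac12\log d_1 .$$
If $\tau_1\le\tau$, this holds because $B'\le\log2-\frac12<\frac12\log2$. If $\tau_1>\tau$, we use $h\ge e$, then (1), then $k\ge1$ and $m\ge2d_1$:
$$B(\tau)-B(\tau_1)\le c(\tau)-c(\tau_1)\le\frac{d_1-2k(1-\log2)}m\le\frac12-\frac{1-\log2}{d_1}\le\frac12\log d_1 .$$
The last step holds because $\frac12\log x+(1-\log2)/x$ equals $\frac12$ at $x=2$ and increases for $x\ge2$. q.e.d.

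**3.8. Proof of Theorem 3 ii).** Let $s$ be the given section of $A$, and let $Z$ be the restriction of $\frac1n\operatorname{div}s$ to $C$. By Propositions 2 and 5, after enlarging $K$ we find $\xi$ with
$$\operatorname{ht}(\xi)\le\lambda_k+\tfrac12\log k+\varepsilon$$
and such that $\xi\in\langle D\rangle$ implies $\deg\sup(D,Z)\ge(m+\delta)/2$. Here $\lambda_k$ is the minimum of the original lattice. Let $E$ be the extension defined by $\xi$.

Adjoin to the function field of $X$ all the $n$-th roots of finitely many local equations of $\operatorname{div}s$, taken on an open cover of $X$. Let $\pi:Y\to X$ be a regular projective model of the resulting field, and replace $K$ by its field of constants. On generic fibers, $\pi$ is a Galois covering of geometrically connected curves, of degree $N$ say. We have $\pi^*\operatorname{div}s=nZ'$, where $Z'$ is an effective Cartier divisor.

Give $\mathcal O(Z')$ the metric with $|1_{Z'}|=|s|^{1/n}\le1$, and put $\bar L'=\pi^*\bar L(-Z')$. Then
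$$\deg L'=N(m-\delta),\qquad h(\bar L')=h(\bar L-\bar A/n).$$
Let $E'\subset\pi^*E$ be the inverse image of $L'$, and $\xi'\in H^1(Y,L'^{-1})$ its class. Pulling back Dolbeault representatives shows that $\|\xi'\|_\sigma^2\le N\|\xi\|_\sigma^2$.

We claim that $E'$ is semi-stable on the geometric generic fiber. Otherwise its maximal destabilizing subbundle $M'$ is Galois invariant. By descent at the generic point, $M'\subset\pi^*M$ for some line subbundle $M$ of $E$ on $C_{\bar K}$. As $\deg M'>0$, the map $M\to L$ is non-zero. So $M=L(-D)$ with $\xi\in\langle D\rangle$. The image of $M'$ in $\pi^*L$ lies in both $\pi^*L(-\pi^*D)$ and $\pi^*L(-Z')$. Hence
$$\deg M'\le N\big(m-\deg\sup(D,Z)\big)\le N(m-\delta)/2,$$
a contradiction.

In particular $\xi'$ is not torsion, and Proposition 4 on $Y$ gives
$$\operatorname{ht}(\xi)+\tfrac12\log N\ \ge\ h(\bar L')+\tfrac12\log\frac{N(m-\delta)}2-\tfrac12 .$$
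This proves (9).

Now let $y<e'$, and let $\alpha\in[0,1)$ be rational. Take for $\bar A$ a power of the bundle $L^{n_0}$ provided by e), with the norm on $L$ multiplied by $\exp(y)$. We can arrange that $\delta=\alpha m$, and then
$$h(\bar L-\bar A/n)=(1-\alpha)h+\alpha y .$$
Let $y$ tend to $e'$. The choice $\alpha=2k/m-1$ gives (10). For (11) it is enough to treat $k=m$, and we let $1-\alpha$ tend to $1/(1+2(e'-h))$. q.e.d.

**3.9. Proof of Theorem 3 iii).** Inequality (13) follows from Propositions 3 and 4.

Multiplying the norm on $L$ by a constant changes both sides of (12) by the same amount. So we assume $e=0$. Then $\bar L$ is nef and $h\ge0$. Put
$$b_j=\frac{j(j+1)}m\,h-\frac j2 .$$
We prove by induction on $k\le m-1$, for all finite extensions of $K$ at once, that $a=\operatorname{ht}(F)\ge b_k$ when $F$ has rank $k$.

Let $\bar E$ be as in §3.3, with $t=1$. Let $s_0\ge s_1\ge\dots\ge s_k$ be the Harder–Narasimhan slopes of $E$ on $C$, with multiplicity. Their sum is $m$. We have $s_k\ge1$, by Proposition 3 if $E$ is unstable and because $k+1\le m$ otherwise. Put $\alpha_j=s_j-s_{j+1}$ for $j<k$, and $\alpha_k=s_k$.

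Extend the filtration to $X$ by saturation. Its steps are reflexive, hence locally free. When $j<k$ and $\alpha_j>0$, let $Q_j$ be the quotient of $E$ by the step of rank $j+1$. Put $y_j=\frac1m\,\bar L\cdot\det\bar Q_j$, for the quotient metric. We claim that
$$y_0\ge a,\qquad y_j\ge b_{k-j}\quad(0<j<k), \tag{14}$$
whenever these numbers are defined.

Put $\rho=k-j$. By Proposition 3, $Q_j$ is generically a quotient of $F^*\otimes\mathcal O$. After blowing up $X$, it defines a morphism to the Grassmannian of rank $\rho$ quotients of $F^*$. Let $\bar N$ be the pull-back of the determinant of the universal quotient, with its quotient metric. It is semi-positive.

The map $\bigwedge^\rho F^*\otimes\mathcal O\to\det Q_j$ factors through a non-zero map $N\to\det Q_j$ of norm at most $1$. So $my_j\ge\bar L\cdot\bar N$ by b). The height of a point of $C(K')$ with respect to $\bar N$ is the height of a rank $\rho$ submodule of $F\otimes\mathcal O_{K'}$. It equals $a$ if $j=0$, and it is at least $b_\rho$ by induction if $j>0$. Thus $\bar N$ becomes nef when its norm is multiplied by $\exp(a)$ in the first case, and by $\exp(b_\rho)$ in the second. Now (14) follows from b).

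Let $\bar M_i$ be the biduals of the graded pieces of the filtration. By (7), d), c) and (5),
$$2mh-k\ \le\ \sum_i\frac{(\det\bar M_i)^2}{\operatorname{rk}M_i}\ \le\ \frac2m\sum_i\frac{\deg M_i}{\operatorname{rk}M_i}\,\bar L\cdot\det\bar M_i-\frac{2h}m\sum_{j=0}^ks_j^2 .$$
Since $\bar L\cdot\det\bar E=m(2h+a)$, summation by parts turns this into
$$mh-\frac k2+\frac hm\sum_{j=0}^ks_j^2\ \le\ s_0(2h+a)-\sum_{j=0}^{k-1}\alpha_jy_j .$$
We insert (14), and use $s_0-\alpha_0=\sum_{j\ge1}\alpha_j$ and $b_0=0$. We get
$$\sum_{j=1}^k\alpha_j(a-b_{k-j})\ \ge\ \frac hm\Big((m-s_0)^2+\sum_{j=1}^ks_j^2\Big)-\frac k2=\frac hm\sum_{i,j=1}^k\big(ij+\min(i,j)\big)\alpha_i\alpha_j-\frac k2 .$$

In the double sum keep only the terms with $i=k$ or $j=k$. Since $\alpha_k\ge1$, their sum is at least
$$k(k+1)\alpha_k+\sum_{j<k}2j(k+1)\alpha_j\ \ge\ \sum_{j=1}^kj(2k+1-j)\alpha_j .$$
Also $k\le\sum_jj\alpha_j$. Finally,
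$$b_k-b_{k-j}=\frac hm\,j(2k+1-j)-\frac j2 .$$
Therefore $\sum_{j\ge1}\alpha_j(a-b_{k-j})\ge\sum_{j\ge1}\alpha_j(b_k-b_{k-j})$, and $a\ge b_k$. q.e.d.

**3.10.** Suppose that $X$ is semi-stable and relatively minimal, with $g\ge2$. Let $\bar\omega$ be its relative dualizing sheaf with the Arakelov metric, and take $\bar L=\bar\omega^{\otimes n}$. Then $m=2n(g-1)$ and $h=n\bar\omega^2/(4(g-1))$. Szpiro's inequality ([S2], Prop. 6) gives $e\ge n\bar\omega^2/(4g(g-1))$. The coefficient of $e$ in (8) and (12) is non-negative, so we obtain:

**Corollary.** *For $\bar L=\bar\omega^{\otimes n}$,*
$$\lambda_k\ge\frac{n+k}{4g(g-1)}\,\bar\omega^2-\frac k{2n(g-1)}\qquad(1\le k\le n(g-1)),$$
$$\mu_k\ge\frac{k(2n+k+1)}{8g(g-1)}\,\bar\omega^2-\frac k2\qquad(1\le k<2n(g-1)).$$

This removes the term $C(g)\log(n+1)$ from Corollary 1 of [S2]. It removes the discriminant and the term $C(g)\,n\log(n+1)$ from Corollary 2, and doubles its range.

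## 4. On the optimality of the bounds

**4.1.** Let $X$ be a semi-stable curve over $S$, of genus $g\ge1$, with a section $P_0$ in its smooth locus. Every curve of genus $g$ has such a model over some number field.

**Theorem 4.** *Let $1\le k<m$ and $\varepsilon>0$.*

i) *Each of the following holds for some semi-positive $\bar L$ of degree $m$ on some finite base change of $X$.*

- *If $k\le m/2$, then $\lambda_k$ is less than the right side of (8) plus $\varepsilon$.*
- *If $k\ge m/2$, then $\lambda_k$ is less than the right side of (9) plus $\varepsilon$, for suitable $\bar A$ and $n$ with $\delta=2k-m$.*
- *If $k\ge m/2$, then $\lambda_k$ is less than the right side of (10) plus $1/2$.*

ii) *Suppose $X$ is regular. There is a sequence of blow-ups of $X$, carrying semi-positive line bundles of degree $m$ with admissible metrics, such that $h-e$ and $e'-h$ tend to infinity. Along this sequence the two sides of (8), (10) and (12) differ by bounded amounts, each in its range.*

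iii) *For $m=3$ and $k=1$, inequality (8) is false in general.*

**4.2.** We first show that, after a finite base change, there are disjoint sections $P_1,\dots,P_k$ in the smooth locus and a line bundle $L$ with
$$L^k\simeq\mathcal O(mD),\qquad D=P_1+\dots+P_k .$$
We use Rumely's theorem ([R], [MB]). It says that an irreducible separated scheme of finite type over $S$, surjective onto $S$ and with geometrically irreducible generic fiber, has a point in the integers of a finite extension of $K$.

Let $U$ be the smooth locus of $X$, with the components of fibers that miss $P_0$ removed. Let $J=\operatorname{Pic}^0_{X/S}$. This is a semi-abelian scheme, so multiplication by $k$ is quasi-finite on it ([BLR], §§7.3, 9.4). The scheme
$$T=\Big\{(P_1,\dots,P_k,N)\in U^k\times_SJ\ :\ kN=m\sum_i(P_i-P_0)\Big\}$$
is thus quasi-finite over $U^k$, and étale over its generic fiber. It has the section $(P_0,\dots,P_0,0)$.

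Let $T_0$ be the closure of the connected component of $T_K$ that meets this section. Its generic fiber is geometrically irreducible. Its closed fibers are non-empty and of pure dimension $k$, so none of them lies over the diagonals of $U^k$. We apply Rumely's theorem to the complement of the diagonals in $T_0$, and put $L=N(mP_0)$. Then $L^k(-mD)$ comes from the base, and a further extension makes it trivial.

We may also assume that $K$ is totally imaginary and that each $P_i^*L^{-1}(D)$ has a generator $\eta_i$. Let $\xi_i\in\Lambda$ be the image of $\eta_i$ under the boundary map
$$H^0(D,L^{-1}(D)|_D)\to H^1(X,L^{-1}).$$
The $\xi_i$ are independent, because $k<m$.

**4.3.** Put $a=m/k>1$. A metric on $\mathcal O(D)$ induces one on $L=aD$. At each $\sigma$ choose a coordinate $z$ centered at each $P_i$, compatibly with complex conjugation. Scale it so that $\eta_i$ has norm $1$ when $\mathcal O(D)$ has the local flat metric $|1_D|=|z|$. This is possible since $a\ne1$.

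Let $\psi$ be a smooth convex function with $\psi(x)=0$ for $x\ll0$ and $\psi(x)=x$ for $x\gg0$. For small $R>0$ put $x=\log(R^2/|z|^2)$. Let $\bar D_R$ be $\mathcal O(D)$ with $-\log|1_D|^2$ equal to $\psi(x)$ near the $P_i$, and to $0$ elsewhere. It is semi-positive.

Near $P_i$ we have $|1_D|=|z|/R$. So each $P_i$ has height $\log R$ with respect to $\bar D_R$, and all other points have non-negative height. By (6),
$$h(b\bar D_R)=\frac b2\Big(\log R+\frac I2\Big)\quad(b>0),\qquad\text{where } I=\int_{\mathbb R}\psi\psi''\,dx .$$
For $\bar L=a\bar D_R$ we have $e=a\log R$ and $e'\ge0$. Hence, with $\tau=2/a$,
$$e+\tau(h-e)=(a-1)\log R+\frac I2,\qquad h+(\tau-1)(e'-h)\ge(a-1)\Big(\log R+\frac I2\Big), \tag{15}$$
the second relation being for $\tau\ge1$.

To bound $\|\xi_i\|_\sigma$, extend $\eta_i$ to a local holomorphic section of norm $1$ for the flat metric, and let $f_i$ be its quotient by $1_D$. For the metric of $\bar L$,
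$$|f_i|^2=|z|^{2(a-1)}\exp(a\psi(x)).$$
Let $\rho(x)$ be smooth, equal to $0$ for $x\ll0$ and to $1$ for $x\gg0$, and take $R$ small with respect to $\rho$. Then $\bar\partial(\rho(x)f_i)$ represents $\pm\xi_i$, so
$$\|\xi_i\|_\sigma^2\le R^{2(a-1)}\int_{\mathbb R}\rho'^2\exp\big(a\psi-(a-1)x\big)\,dx .$$
The infimum of this integral over $\rho$ is $1/V$, where $V=\int_{\mathbb R}\exp((a-1)x-a\psi)\,dx$. So we can achieve
$$\lambda_k\le(a-1)\log R-\tfrac12\log V+\varepsilon/2. \tag{16}$$

Any convex function $\psi$ such that $\psi(x)-\max(x,0)$ tends to $0$ at $\pm\infty$ is a uniform limit of functions as above. To see this, truncate, smooth and recenter the probability measure $\psi''$, which has mean zero. Both $V$ and $I$ are continuous under uniform convergence. For $I$ this follows from
$$I(\psi_1)-I(\psi_2)=\int(\psi_1-\psi_2)(\psi_1''+\psi_2'').$$
We may therefore evaluate $V$ and $I$ on any such function.

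**4.4. Proof of Theorem 4 i).** Suppose $k<m/2$, and put $x_0=\tau\log\frac{2-\tau}{1-\tau}$. Take
$$\psi(x)=\tau\log\Big(1+\frac{\exp((a-1)(x-x_0))}{1-\tau}\Big)\quad(x\le x_0),\qquad\psi(x)=x\quad(x\ge x_0).$$
This function is $C^1$ and convex. Direct integration gives
$$V=\frac{\exp(-x_0)}{1-\tau},\qquad I=\int_0^1\tau\log\frac{2-\tau}{2-\tau-y}\,dy=\tau-(1-\tau)x_0,$$
where $y=\psi'$. Thus $\log V+I=-2c(\tau)$. The first assertion follows from (15) and (16).

Suppose $k\ge m/2$, so that $1<a\le2$. For (10) take $\psi=\max(x,0)$. Then $I=0$ and $V=a/(a-1)$. By (15) and (16), $\lambda_k$ exceeds the right side of (10) by at most $\frac12+\frac12\log(k/m)+\varepsilon$. This is less than $1/2$ for small $\varepsilon$.

For (9) take
$$\bar L=2(a-1)\bar D_R+(2-a)\bar D_{R'},\qquad\bar A=(2k-m)\bar D_{R'},\qquad n=k .$$
Choose $R'$ so small that $|1_D|=1$ for $\bar D_{R'}$ on the support of $d\rho$. Then (16) holds with $V=\int\exp((a-1)(x-2\psi))\,dx$, and
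$$h(\bar L-\bar A/n)=(a-1)(\log R+I/2).$$
For $\psi=\frac1{a-1}\log(1+\exp((a-1)x))$ we find $V=I=1/(a-1)$. Hence
$$\lambda_k<h(\bar L-\bar A/n)+\tfrac12\log(a-1)-\tfrac12+\varepsilon ,$$
as required. When $k=m/2$, this also proves the first assertion. q.e.d.

**4.5. Proof of Theorem 4 ii).** Fix a prime $p$ unramified in $K$. Put $X_0=X$. Let $X_n$ be the blow-up of $X_{n-1}$ at the points of the section $P_{n-1}$ above $p$, and let $P_n$ be the strict transform of $P_{n-1}$. Give $L_n=\mathcal O(mP_n)$ an admissible metric independent of $n$, and put $t=n\log p$.

The self-intersection of $P_n$ is $-t+O(1)$. The heights of all other points are bounded below independently of $n$. So
$$e=-mt+O(1),\qquad h=-mt/2+O(1),\qquad e'\ge-O(1).$$

Let $\zeta$ be a rational function which is a local equation of $P_0$ at its points above $p$. Then $\zeta/p^n$ is a local equation of $P_n$ at its points above $p$. Hence there is an integer $N\ge1$, independent of $n$, such that the functions $N(\zeta/p^n)^{m-j}$, for $1\le j<m$, define sections of $\mathcal O(-P_n)/\mathcal O(-mP_n)$.

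Their images in $H^1(X_n,L_n^{-1})$ are independent, and have logarithmic norms $-(m-j)t+O(1)$. Therefore
$$\lambda_k\le-(m-k)t+O(1),\qquad\mu_k\le-\sum_{j\le k}(m-j)t+O(1).$$
These upper bounds match (8), (10) and (12) up to $O(1)$. q.e.d.

**4.6. Proof of Theorem 4 iii).** Let $X$ be the smooth model of the elliptic curve with invariant $j=0$. We take $K$ so large that $X$ has an endomorphism $\varphi$ of degree $3$ and an invariant differential $\alpha$ of discriminant $1$. Each $X_\sigma$ is the torus with periods $1$ and $\varrho=\exp(2\pi i/3)$. Put $v=\operatorname{Im}\varrho=\sqrt3/2$. Let $\eta=\eta(\varrho)$ be the value of Dedekind's function, so that $|\eta|=0.80057\ldots$

Let $\bar L_1$ be the bundle of the zero section, with Néron's metric
$$|1|=|\vartheta_1(z)/\eta|\,\exp\big(-\pi(\operatorname{Im}z)^2/v\big),$$
where $\vartheta_1$ is the odd Jacobi theta function. The associated height is the Néron–Tate height. So $e=h=e'=0$ for $\bar L_1$, and also for $\bar L=\varphi^*\bar L_1$, which has degree $3$.

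The mean of $|1|^2$ on the torus is $(2v)^{-1/2}|\eta|^{-2}$, and $\int|\alpha|^2=4\pi v|\eta|^4$. The generator $\alpha\otimes1$ of $H^0(X,\omega_{X/S}\otimes L_1)$ thus has squared norm $2\pi\,3^{1/4}|\eta|^2$. Serre duality is an isometry, so the dual generator $\xi$ of $H^1(X,L_1^{-1})$ has the inverse norm. The class $\varphi^*\xi$ is non-zero, and its squared norm is at most $3\|\xi\|_\sigma^2$. Hence, for $\bar L$,
$$\lambda_1\le\tfrac12\log3-\tfrac12\log\big(2\pi\,3^{1/4}|\eta|^2\big)=-0.2845\ldots<c(2/3).$$
q.e.d.

With Theorem 3 i), this places the best constant for $m=3$ between $-0.298$ and $-0.284$.
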